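\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\e}{{\bf e}}
\newcommand{\0}{{\bf 0}}
\newcommand{\wel}{{\text{\sc sw}}}
\newcommand{\opt}{{\text{\sc opt}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Two-Buyer Sequential Auctions with No Overbidding:\\ A Short Proof of the Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential second-price auctions of identical items to two buyers who have concave, non-decreasing valuations and never bid above their incremental values. Ahunbay, Lucier and Vetta showed that the price of anarchy of these auctions is exactly $1-1/e$, by way of a detailed characterisation of the equilibria. We give a short, self-contained proof that needs no characterisation: it compares one buyer's utility along two paths leaving a single node. The proof covers every tie-breaking rule and every realised equilibrium path. As a by-product, we obtain a short derivation of the characterisation itself.
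\end{abstract}

\section{Introduction}\label{sec:intro}

A sequential multiunit auction sells $T$ copies of an item in $T$ successive second-price auctions. A buyer in such an auction may prefer to concede early items, since a rival who has been partly satisfied bids less later on. This behaviour wastes welfare. For two buyers with concave valuations and no overbidding, Ahunbay, Lucier and Vetta~\cite{ALV20} determined how much: the \emph{price of anarchy} is exactly $1-1/e$. The purpose of this paper is to prove their theorem simply.

The proof in~\cite{ALV20} introduces a greedy bidding strategy and tracks how five associated quantities evolve. It then shows that greedy and equilibrium outcomes agree once a buyer is a monopsonist, reduces the welfare question to that case, and solves a continuous optimisation problem. None of these steps is needed.

Our argument is as follows. Suppose buyer~$1$ finishes with $k$ items, although her $j$th item, for some $j>k$, is worth more to her than the item it would displace is worth to buyer~$2$. Stop the equilibrium path when buyer~$2$ holds $T-j$ items. From here on, every price is strictly below buyer~$1$'s incremental value. So her bidding constraint is harmless, and she loses a round only if she is indifferent. She could buy all the remaining items, yet she is content to finish with $k$. Comparing these two options gives
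\begin{equation}\label{eq:main}
V_1(j)-j\cdot v_2(T-j+1)\ \le\ V_1(k),
\end{equation}
where $V_i$ denotes total value and $v_i$ incremental value. Summing over $j$ gives the bound $1-1/e$.

The two other results of~\cite{ALV20} also follow. We prove that prices decline on the way to~(\ref{eq:main}). Afterwards, the same tools give the three-phase description of equilibria.

\subsection{Related Work}

The model is due to Gale and Stegeman~\cite{GS01}, who proved that prices decline when overbidding is allowed. Bae et al.~\cite{BBB08,BBB09} proposed the bound $1-1/e$ for that setting and identified the extremal valuations. Gaps in their proofs were pointed out in~\cite{ALV20}, and Ahunbay and Vetta~\cite{AV20} then established the bound using linear programming duality. The equilibria with and without overbidding differ, and we treat only the latter. For them, the only earlier proof that we know is that of~\cite{ALV20}.

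Several of our ingredients are known, although we prove everything we use. Lemma~\ref{lem:step}(a) and Theorem~\ref{thm:dpa} are the declining price argument of~\cite{GS01}, as adapted in~\cite{ALV20}. Buying all the remaining items is the final stage of the greedy strategy of~\cite{ALV20}. Deviations that follow the equilibrium path up to a chosen round were used by Paes Leme, Syrgkanis and Tardos~\cite{PST12}. Markakis and Telelis~\cite{MT12} derived an inequality of the form~(\ref{eq:main}) for one-shot uniform price auctions, and the summation that turns it into $1-1/e$ is theirs. Our contribution is the direct route to~(\ref{eq:main}) through Lemma~\ref{lem:two-paths}, together with the use of that lemma to verify the tight example and to recover the structure of equilibria.

\subsection{Overview of the Paper}

Section~\ref{sec:model} describes the auction. Section~\ref{sec:equilibria} proves three elementary facts about equilibria, and Section~\ref{sec:PoA} deduces that the price of anarchy is $1-1/e$. The proof of the main theorem ends there. Section~\ref{sec:phases} is a supplement which derives the characterisation of equilibria.

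\section{Two-Buyer Sequential Auctions}\label{sec:model}

We use the complete information model of~\cite{ALV20}. Buyer $i\in\{1,2\}$, whose rival is denoted $-i$, has value $V_i(k)=v_i(1)+\dots+v_i(k)$ for $k$ items, where
\[
v_i(1)\ \ge\ v_i(2)\ \ge\ \cdots\ \ge\ v_i(T)\ \ge\ 0 .
\]

\subsection{Equilibria with No-Overbidding}

A \emph{node} $\x=(x_1,x_2)$ records the number of items each buyer holds. It is a \emph{decision node} if $x_1+x_2<T$ and \emph{terminal} if $x_1+x_2=T$. The auction starts at $\0$, and moves from $\x$ to $\x+\e_i$ when buyer~$i$ wins.

Let $U_i(\x)$ be buyer~$i$'s expected final value, less her expected payments from $\x$ onwards. In the notation of~\cite{ALV20}, this is $V_i(x_i)$ plus the forward utility $u_i(\x)$. At a terminal node, $U_i(\x)=V_i(x_i)$. At a decision node, each buyer bids her marginal value for winning, capped by her incremental value:
\begin{equation}\label{eq:bid}
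b_i(\x)\ =\ \min\big\{\,v_i(x_i+1),\ \ U_i(\x+\e_i)-U_i(\x+\e_{-i})\,\big\}.
\end{equation}
The higher bidder wins and pays the \emph{price} $p(\x)=\min\{b_1(\x),b_2(\x)\}$. Ties are settled by an arbitrary rule, which may be random and may vary with the node. If $\pi_i(\x)$ is the probability that buyer~$i$ wins, then
\begin{equation}\label{eq:utility}
U_i(\x)\ =\ \pi_i(\x)\cdot\big(U_i(\x+\e_i)-p(\x)\big)+\big(1-\pi_i(\x)\big)\cdot U_i(\x+\e_{-i}).
\end{equation}
Given the tie-breaking rule, (\ref{eq:bid}) and~(\ref{eq:utility}) define the \emph{equilibrium} by backward induction. In the last round, each buyer simply bids her incremental value.

We say that buyer~$i$ \emph{can win} at $\x$ if $\pi_i(\x)>0$; in that case $p(\x)=b_{-i}(\x)$. An \emph{equilibrium path} runs from some node to a terminal node, awarding each item to a buyer who can win it.

\subsection{Social Welfare}

The \emph{welfare} of the allocation $(k,T-k)$ is $\wel(k)=V_1(k)+V_2(T-k)$, and $\opt=\max_k\wel(k)$. An equilibrium path from $\0$ to $(k,T-k)$ has \emph{efficiency} $\wel(k)/\opt$. The \emph{price of anarchy} is the infimum of this ratio over all auctions with $\opt>0$, all tie-breaking rules and all such paths.

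For $1\le j\le T$, write
\[
c(j)\ =\ v_2(T-j+1)
\]
for the value buyer~$2$ gives up when buyer~$1$ receives a $j$th item. Then $c$ is non-negative and non-decreasing, and $\wel(j)-\wel(j-1)=v_1(j)-c(j)$.

\section{Properties of No-Overbidding Equilibria}\label{sec:equilibria}

We begin with a single round.

\begin{lemma}\label{lem:step}
Let $\x$ be a decision node and $i$ a buyer.
\begin{enumerate}
\item[(a)] $U_i(\x+\e_{-i})\ \le\ U_i(\x)\ \le\ U_i(\x+\e_i)-p(\x)$.
\item[(b)] If $p(\x)<v_i(x_i+1)$, the second inequality is an equality. If, in addition, buyer~$-i$ can win, then so is the first.
\item[(c)] If $b_i(\x)>b_{-i}(\x)$, the first inequality is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{eq:bid}),
\begin{equation}\label{eq:chain}
p(\x)\ \le\ b_i(\x)\ \le\ U_i(\x+\e_i)-U_i(\x+\e_{-i}).
\end{equation}
So the outer terms in (a) are in the stated order, and by~(\ref{eq:utility}) the middle term is an average of them. Part (b) is immediate if $\pi_i(\x)=1$. Otherwise $b_i(\x)=p(\x)<v_i(x_i+1)$, so~(\ref{eq:chain}) holds with equality throughout and the outer terms coincide. In (c), $\pi_i(\x)=1$ and the first inequality in~(\ref{eq:chain}) is strict.
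\end{proof}

Part (a) gives the declining price anomaly. For the welfare guarantee, we need only its consequence that prices are non-negative.

\begin{theorem}[\cite{GS01,ALV20}]\label{thm:dpa}
Along any equilibrium path, prices are non-increasing and non-negative.
\end{theorem}

\begin{proof}
Let the path move from $\x$ to a decision node $\y=\x+\e_{-i}$, so that $p(\x)=b_i(\x)$. As $y_i=x_i$, we have $v_i(x_i+1)\ge p(\y)$. Lemma~\ref{lem:step}(a), applied at $\x+\e_i$ and then at $\y$, gives
\[
U_i(\x+\e_i)\ \ge\ U_i(\y+\e_i)\ \ge\ U_i(\y)+p(\y).
\]
So both terms in~(\ref{eq:bid}) are at least $p(\y)$, and $p(\x)\ge p(\y)$. The last price is an incremental value, and so is non-negative.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:two-paths}
Let $0\le a<j\le T$ with $v_1(j)>c(j)$. If an equilibrium path from $\y=(a,T-j)$ ends at $(k,T-k)$, then
\[
V_1(j)-(j-a)\cdot c(j)\ \le\ U_1(\y)\ \le\ V_1(k).
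\]
\end{lemma}

\begin{proof}
Any decision node $\z\ge\y$ has $z_2\ge T-j$, and so $z_1+1\le j$. Hence
\[
p(\z)\ \le\ v_2(z_2+1)\ \le\ c(j)\ <\ v_1(j)\ \le\ v_1(z_1+1),
\]
and Lemma~\ref{lem:step}(b) applies to buyer~$1$ at $\z$. Thus $U_1(\z+\e_1)=U_1(\z)+p(\z)$ always, and $U_1(\z+\e_2)=U_1(\z)$ whenever buyer~$2$ can win.

First, walk straight from $\y$ to $(j,T-j)$. Each of the $j-a$ steps raises $U_1$ by at most $c(j)$, and its final value is $V_1(j)$. This gives the lower bound. Second, walk along the equilibrium path. Its prices are non-negative, so $U_1$ never falls, and its final value is $V_1(k)$. This gives the upper bound.
\end{proof}

\section{The Price of Anarchy}\label{sec:PoA}

We now prove the main theorem of~\cite{ALV20} (Theorems~6.7 and~6.8 there), starting with the welfare guarantee.

\begin{theorem}\label{thm:lower}
For any tie-breaking rule, if an equilibrium path from $\0$ ends at $(k,T-k)$ then $\wel(k)\ge(1-1/e)\cdot\opt$.
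\end{theorem}

\begin{proof}
Let $m$ be a maximiser of $\wel$ nearest to $k$. If $m=k$ we are done, so by the symmetry between the buyers assume $m>k$. Then $\wel(m)>\wel(m-1)$, that is, $v_1(m)>c(m)$.

Take any $j$ with $k<j\le m$. By monotonicity, $v_1(j)>c(j)$. Buyer~$2$ finishes with more than $T-j$ items, so the path visits a node $(a,T-j)$ with $a\le k$. Lemma~\ref{lem:two-paths} now gives~(\ref{eq:main}):
\[
j\cdot c(j)\ \ge\ V_1(j)-V_1(k).
\]
Let $w=\frac{V_1(m)-V_1(k)}{m-k}$. By concavity, $V_1(j)-V_1(k)\ge(j-k)w$ and $w\le V_1(m)/m\le\opt/m$. Therefore $w-c(j)\le wk/j$, and
\begin{equation}\label{eq:loss}
\opt-\wel(k)\ =\ \sum_{j=k+1}^{m}\big(w-c(j)\big)\ \le\ \opt\cdot\frac{k}{m}\sum_{j=k+1}^{m}\frac1j .
\end{equation}
The right side is zero if $k=0$. Otherwise it is at most $\opt\cdot\frac km\ln\frac mk\le\opt/e$.
\end{proof}

For the matching bound we use the valuations of~\cite{BBB09,ALV20}. There is no need to compute the bids.

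\begin{theorem}\label{thm:upper}
There are $T$-item auctions whose equilibrium efficiency tends to $1-1/e$ as $T\to\infty$. Hence the price of anarchy is exactly $1-1/e$.
\end{theorem}

\begin{proof}
Fix $1\le k\le T$. Let $v_1(j)=1$ and $c(j)=\max\{0,1-k/j\}$ for all $j$; the latter defines a non-increasing $v_2$. Give all ties to buyer~$2$. Since $c(j)<1$, the function $\wel$ is increasing and $\opt=T$.

Let $0\le s\le T-k$, and suppose the equilibrium path from $(0,s)$ ends at $(n,T-n)$. Buyer~$1$ wins the last round, at price $c(n)$. By Theorem~\ref{thm:dpa}, she pays at least this for each of her items, so $U_1(0,s)\le n(1-c(n))\le k$. On the other hand, Lemmas~\ref{lem:step}(a) and~\ref{lem:two-paths} give $U_1(0,s)\ge U_1(0,T-k)\ge k$, because $c(k)=0$.

Thus $U_1(0,s)=k$ for all $s\le T-k$. By Lemma~\ref{lem:step}(c), buyer~$1$ does not strictly outbid buyer~$2$ at any node $(0,s)$ with $s<T-k$. So buyer~$2$ wins the first $T-k$ items, and the efficiency is at most
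\[
\frac{\wel(k)}{T}\ =\ 1-\frac kT\sum_{j=k+1}^{T}\frac1j .
\]
For $k=\lceil T/e\rceil$ this tends to $1-1/e$. Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\section{Characterisation of No-Overbidding Equilibria}\label{sec:phases}

Nothing in this section is used above. We show that the structural results of~\cite{ALV20} (Theorems~5.3 and~5.4 there) also follow from Section~\ref{sec:equilibria}. Definitions and statements are given for buyer~$1$; those for buyer~$2$ are symmetric.

\subsection{Greedy Bidding}

We restate the definitions of~\cite{ALV20} in our notation. Set $c(0)=0$ and
\[
g(a,n)=V_1(n)-(n-a)\cdot c(n),\qquad M_1(\x)=\max_{x_1\le n\le T-x_2}g(x_1,n).
\]
So $M_1(\x)$ is $V_1(x_1)$ plus buyer~$1$'s \emph{greedy utility}. Call the least maximiser $n$ her \emph{target} at $\x$. Observe that
\begin{equation}\label{eq:target}
n>x_1\quad\Longrightarrow\quad v_1(n)-c(n)\ \ge\ g(x_1,n)-g(x_1,n-1)\ >\ 0 .
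\end{equation}
At a decision node $\x$, she \emph{demands the entire supply} if her target is $T-x_2$. In that case $M_1(\x)>M_1(\x+\e_2)$, and otherwise the two are equal. Her \emph{threshold price} is $\theta_1(\x)=M_1(\x+\e_1)-M_1(\x+\e_2)$. Under \emph{greedy bidding}, each buyer bids her threshold price. This respects the cap in~(\ref{eq:bid}), because $g(x_1+1,n+1)-g(x_1,n)\le v_1(x_1+1)$ for $x_1\le n<T-x_2$.

Buyer~$1$ is a \emph{monopsonist} at $\x$ if $v_1(T-x_2)\ge v_2(x_2+1)$. She then remains one at all later decision nodes. Moreover, buyer~$2$'s greedy utility is zero at $\x$ and at all later nodes, so $\theta_2(\x)=v_2(x_2+1)$.

\begin{theorem}\label{thm:monopsonist}
Let buyer~$1$ be a monopsonist at $\x$. Then $U_1(\x)=M_1(\x)$ and $b_1(\x)=\theta_1(\x)$. If she demands the entire supply, she wins every remaining item at price $v_2(x_2+1)$; otherwise $p(\x)=\theta_1(\x)$. At $\x$ and all later nodes, equilibrium and greedy bidding give the same prices and utilities.
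\end{theorem}

\begin{proof}
Let $n$ be her target. Then $U_1(\x)\ge U_1(x_1,T-n)\ge g(x_1,n)=M_1(\x)$. The first inequality is Lemma~\ref{lem:step}(a). The second is trivial if $n=x_1$, and otherwise follows from~(\ref{eq:target}) and Lemma~\ref{lem:two-paths}.

Conversely, take an equilibrium path from $\x$ to $(k,T-k)$. Its last price is buyer~$2$'s incremental value, which is at least $c(k)$. By Theorem~\ref{thm:dpa}, her final value less her payments on this path is at most $g(x_1,k)\le M_1(\x)$. Averaging over paths gives $U_1(\x)=M_1(\x)$, with equality on every path. Since $U_1=M_1$ at both successors of $\x$ as well, $b_1(\x)=\theta_1(\x)$.

If she demands the entire supply, equality forces $k=T-x_2$ and forces every price to be $c(k)=v_2(x_2+1)$. Also $U_1(\x)>U_1(\x+\e_2)$, so Lemma~\ref{lem:step}(a) gives $\theta_1(\x)>p(\x)$, and hence $b_2(\x)=v_2(x_2+1)$. If she does not, then $U_1(\x)=U_1(\x+\e_2)$, and Lemma~\ref{lem:step}(c) gives $p(\x)=b_1(\x)$.

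So the equilibrium bids differ from the greedy bids only if $b_1(\x)\le b_2(\x)<v_2(x_2+1)$. Greedy bidding then awards the item to buyer~$2$ at the same price. This changes neither utility, since $U_1(\x)=U_1(\x+\e_2)$ and, by Lemma~\ref{lem:step}(b), $U_2(\x)=U_2(\x+\e_2)-p(\x)$. The last claim follows by backward induction.
\end{proof}

\subsection{The Three Phases}

A buyer is a \emph{quasi-monopsonist} at $\x$ if she bids at least as much as her rival in the last round of some equilibrium path from $\x$. The winner of the last item on any such path is one.

\begin{theorem}\label{thm:phases}
Let $\x$ be a decision node.
\begin{enumerate}
\item[(a)] If neither buyer demands the entire supply, then $p(\x)\ge\min\{\theta_1(\x),\theta_2(\x)\}$.
\item[(b)] If buyer~$1$ is a quasi-monopsonist at $\x$ and $x_1>0$, then she is one at $\x-\e_1+\e_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
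(a) Take an equilibrium path from $\x$ to $(k,T-k)$. By symmetry, assume buyer~$1$ wins the last item. Then $k>x_1$, and $p(\x)\ge c(k)$ by Theorem~\ref{thm:dpa}. Let $n$ be her target at $\x+\e_1$. As $M_1(\x+\e_2)=M_1(\x)\ge g(x_1,n)$,
\[
\theta_1(\x)\ =\ g(x_1+1,n)-M_1(\x)\ \le\ c(n).
\]
So we are done if $n\le k$. If $n>k$, then buyer~$2$ wins on the path at some node $\y=(a,T-n)$. By~(\ref{eq:target}), applied at $\x+\e_1$, buyer~$1$ is a monopsonist at $\y$. By Theorem~\ref{thm:monopsonist}, she does not demand the entire supply there.

For $n'<n$, the difference $g(a,n)-g(a,n')$ is non-decreasing in $a$. So if $a\ge x_1+1$, her target at $\y$ would still be $n$, which is the entire supply. Hence $a=x_1$, and $M_1(\y+\e_2)\le M_1(\x)$. Theorems~\ref{thm:dpa} and~\ref{thm:monopsonist} now give
\[
p(\x)\ \ge\ p(\y)\ =\ \theta_1(\y)\ \ge\ g(x_1+1,n)-M_1(\x)\ =\ \theta_1(\x).
\]

(b) Here we repeat the argument of~\cite{ALV20}. Let $P$ be a path showing that she is a quasi-monopsonist at $\x$, and follow any equilibrium path from $\x-\e_1+\e_2$. If it meets $P$ at a decision node, continue along $P$. If not, it enters the last round with buyer~$1$ holding fewer items than on $P$, and buyer~$2$ more. In both cases, her last bid is at least his.
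\end{proof}

By~(\ref{eq:target}), only a monopsonist can demand the entire supply, and in the last round some buyer is a monopsonist. Every equilibrium path therefore splits into the three phases of~\cite{ALV20}, some of which may be empty. In the \emph{competitive phase} there is no monopsonist, and the price is at least the smaller threshold price. In the \emph{competition reduction phase}, the price is the monopsonist's threshold price. In the \emph{monopsony phase}, she buys all the remaining items at her rival's incremental value.

\end{document}
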